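# On a gluing problem of Raphaël Rouquier

Claude

*Autonomous unpublished manuscript*

**Abstract:** The inductive approach to Broué's abelian defect group conjecture has two steps: gluing Rickard equivalences between blocks of centralizers into a stable equivalence, and lifting that stable equivalence. In his 2006 ICM address, Raphaël Rouquier pointed out that complexes lack the rigidity required by the first step, and got round the difficulty by endowing them with extra structure. We prove that splendid Rickard complexes glue without any extra structure. For arbitrary defect groups, it suffices that the local complexes, with the actions of the normalizers, agree up to homotopy. In the situation of Broué's conjecture, after a twist by linear characters, the centralizers of the subgroups of order $p$ suffice. As an application, we obtain a stable equivalence between the principal 3-block of the O'Nan group and its Brauer correspondent.

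## 1. Introduction

**1.1.** We fix an algebraically closed field $k$ of characteristic $p>0$, and write $k=\mathcal O/\mathfrak m$ for a complete discrete valuation ring $\mathcal O$ of characteristic zero. Modules are finitely generated, complexes are bounded unless otherwise stated, and $\simeq$ denotes homotopy equivalence. Let $A$ and $B$ be block algebras of finite groups, and $X$ a complex of $(A,B)$-bimodules which are projective on both sides. One says that $X$ *induces a stable equivalence* if
$$X\otimes_BX^*\simeq A\oplus\Pi\quad\text{and}\quad X^*\otimes_AX\simeq B\oplus\Pi'\tag{1.1.1}$$
for complexes $\Pi,\Pi'$ of projective bimodules. Then $A$ and $B$ are stably equivalent of Morita type [18, 2.2.1]. If $\Pi$ and $\Pi'$ can be taken to be zero, $X$ is a *Rickard complex*.

**1.2.** Let $b$ be a block of a finite group $G$ with maximal Brauer pair $(D,e)$, where $D$ is abelian, and set $H=N_G(D,e)$. Broué's conjecture, in Rickard's form [15], predicts a *splendid* Rickard complex (see 4.1) between $b$ and $e$. By a theorem of Rouquier, a splendid complex induces a stable equivalence exactly when its Brauer quotients at the nontrivial subgroups $Q$ of $D$ are Rickard complexes between blocks of $C_G(Q)$ and $C_H(Q)$. This leads to the *gluing problem* [18, 2.3.3]: given compatible Rickard complexes for these centralizers, construct a complex of which they are the Brauer quotients.

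**1.3.** There are three difficulties. The equivalences expressing compatibility need satisfy no cocycle condition. A complex for a centralizer need not extend to the normalizer. Finally, local data only determine a differential modulo maps factoring through projective modules, so that its square need not vanish.

Gluing has been carried out for modules in various situations [13], [2], and for particular complexes over defect groups of small rank [17, §6], [9, 3.3]. The closest general result is the one announced by Rouquier in [18, 2.3.3]. He observes that complexes are not rigid enough to be glued, and replaces them by equivariant complexes endowed with compatible splittings of the Brauer maps. Accordingly, his induction concerns a further strengthening of Broué's conjecture.

**1.4.** We solve the problem for splendid Rickard complexes as they are. Theorem 4.4 deals with any two blocks having the same fusion system. It states that a family of local complexes, equivariant for the normalizers and compatible up to unspecified homotopy equivalences, always glues over $\mathcal O$, and that the result is unique over $k$ modulo projective modules.

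Theorem 5.3 deals with the situation of 1.2. There it is enough to have, for the subgroups $Q$ of order $p$, complexes for the centralizers whose homotopy classes are permuted by $H$ and agree pairwise. These glue after a twist by linear characters, which cannot be omitted. Corollary 5.5 applies this to a defect group of rank four. The second step of the induction, lifting the stable equivalence, is not addressed here.

**1.5.** Our method comes from Puig's paper [14]. In its Theorem 3.7, a central $k^*$-extension of a Frobenius category is rebuilt from data attached to chains of subgroups. The construction adds one conjugacy class $V$ at a time, as in Chermak's descent [6], and *uniqueness for the normalizer of $V$* identifies the part already built with the new piece. We use this scheme for complexes in Theorem 3.5; it is the reason why no cocycle condition appears.

Uniqueness will come from the absence of self-extensions in a Rickard complex. Such vanishing is a familiar tool for gluing and lifting [1, 3.2], [10], [15, §5], and the obstruction arguments in Theorem 3.6 follow these models.

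## 2. Complexes of $p$-permutation modules

**2.1.** Let $\Gamma$ be a finite group and $\mathcal P(\Gamma)$ the category of $p$-permutation $k\Gamma$-modules. For a $p$-subgroup $Q$, set $\bar N_\Gamma(Q)=N_\Gamma(Q)/Q$ and let $\mathrm{Br}_Q:M^Q\to M(Q)$ be the Brauer map. We use the following standard facts [5].

The functor $M\mapsto M(Q)$ takes values in $\mathcal P(\bar N_\Gamma(Q))$, sends a permutation module $k\Omega$ to $k\Omega^Q$, and commutes with tensor products, duals and $\mathrm{Hom}_k$. If $Q\trianglelefteq R$, then $M(Q)(R/Q)\cong M(R)$ naturally. An indecomposable $M$ with vertex $V$ is a summand of $k[\Gamma/V]$, and $M(Q)\neq0$ exactly when $Q$ is conjugate to a subgroup of $V$. Moreover:

2.1.1. *The map $M\mapsto M(V)$ is a bijection from the isomorphism classes of indecomposable objects with vertex $V$ to those of indecomposable projective $k\bar N_\Gamma(V)$-modules. If $M$ has no summand with vertex $V$, then $M(V)$ has no nonzero projective summand.*

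Objects and morphisms of $\mathcal P(\Gamma)$ lift to $\mathcal O$, and the Brauer quotients of a lift are those of its reduction. For a Brauer pair $\delta=(Q,\epsilon)$ we set $M(\delta)=\epsilon M(Q)$. We denote by $\mathrm{Hom}^{\rm pr}_\Gamma=\mathrm{Tr}_1^\Gamma\mathrm{Hom}_k$ the maps factoring through a projective module.

**2.2.** An *upper set* is a set $\mathfrak X$ of $p$-subgroups of $\Gamma$ closed under conjugation and under passing to $p$-overgroups. Let $\mathcal P_{\mathfrak X}(\Gamma)$ be the quotient of $\mathcal P(\Gamma)$ by the morphisms $f$ such that $f(Q)=0$ for all $Q\in\mathfrak X$. Write $\mathrm{Hom}_{\mathfrak X}$ for its morphism spaces. If $X$ is a complex over $\mathcal P_{\mathfrak X}(\Gamma)$ and $Q\in\mathfrak X$, then $X(Q)$ is a genuine complex of modules.

The category $\mathcal P_{\mathfrak X}(\Gamma)$ is Krull–Schmidt. Hence every complex is the direct sum of a *minimal* complex, whose differentials lie in the radical, and of complexes $M\xrightarrow{\rm id}M$. Homotopy equivalent minimal complexes are isomorphic.

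Whenever $V$ denotes a minimal member of $\mathfrak X$, we write $\mathfrak Y$ for the upper set obtained by removing its conjugates, and set $\bar N=\bar N_\Gamma(V)$.

**Lemma 2.3.** *The map $f\mapsto f(V)$ sends the kernel of $\mathrm{Hom}_{\mathfrak X}(M,M')\to\mathrm{Hom}_{\mathfrak Y}(M,M')$ isomorphically onto $\mathrm{Hom}^{\rm pr}_{\bar N}(M(V),M'(V))$.*

**Proof:** This is a statement about the module $W=\mathrm{Hom}_k(M,M')$ which passes to direct summands, so we may replace $W$ by $k\Omega$. For each $Q$, the orbit sums not killed by $\mathrm{Br}_Q$ have independent images. The kernel therefore has a basis indexed by the orbits $O$ in which some stabilizer has $V$ as a Sylow $p$-subgroup. By Sylow's theorems, $O\mapsto O^V$ is a bijection from these orbits to the $\bar N$-orbits on $\Omega^V$ with stabilizers of order prime to $p$. The sums of the latter form a basis of $\mathrm{Tr}_1^{\bar N}(k\Omega^V)$. ∎

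Taking $V=1$, we see that the upper set of all nontrivial $p$-subgroups gives the additive quotient $\underline{\mathcal P}(\Gamma)$ of $\mathcal P(\Gamma)$ by the projective modules. In particular, $M\mapsto M(V)$ induces a functor $\mathcal P_{\mathfrak Y}(\Gamma)\to\underline{\mathcal P}(\bar N)$. The next lemma is essentially due to Bouc [3]; for the one after it, compare [4].

**Lemma 2.4.** *Let $X$ be a complex over $\mathcal P_{\mathfrak X}(\Gamma)$. If $X(Q)$ has cohomology only in degree $0$ for all $Q\in\mathfrak X$, then $X$ is homotopy equivalent to an object in degree $0$. A chain map $f$ is a homotopy equivalence if $f(Q)$ is a quasi-isomorphism for all $Q\in\mathfrak X$.*

**Proof:** Let $g:M\to M'$ have $g(Q)$ surjective for all $Q\in\mathfrak X$. Removing the classes of $\mathfrak X$ one by one filters the map $\mathrm{Hom}_{\mathfrak X}(M',M)\to\mathrm{Hom}_{\mathfrak X}(M',M')$. Its graded pieces are surjective by Lemma 2.3, so $g$ is a split epimorphism. The dual statement holds for injections.

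Thus a minimal $X$ as in the statement has neither a last term in positive degree nor a first term in negative degree. If all the $X(Q)$ are acyclic, its remaining term is zero in $\mathcal P_{\mathfrak X}(\Gamma)$. Apply this to the cone of $f$. ∎

**Lemma 2.5.** *Let $X$ be minimal over $\mathcal P_{\mathfrak X}(\Gamma)$, and let $\delta=(Q,\epsilon)$, with $Q\in\mathfrak X$, be a Brauer pair maximal subject to $X(\delta)\ne0$. Then $X(\delta)$ is not acyclic.*

**Proof:** By maximality, the terms of $X(\delta)$ are projective for $N_\Gamma(\delta)/Q$. The complex induced from it to $\bar N_\Gamma(Q)$ is a summand of $X(Q)$. If it were acyclic, $X(Q)$ would have a summand $U\xrightarrow{\rm id}U$ with $U\neq0$ projective.

Then $g\circ d(Q)$ would be a nonzero idempotent, for some differential $d$ and some $g$ factoring through $U$. By Lemma 2.3, applied to the upper set generated by $Q$, we have $g=\tilde g(Q)$ for a $k\Gamma$-map $\tilde g$. But $\tilde g\circ d$ is nilpotent in $\mathcal P_{\mathfrak X}(\Gamma)$ by minimality, a contradiction. ∎

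**Lemma 2.6.** *Let $X$ be a complex over $\mathcal P_{\mathfrak Y}(\Gamma)$ and $C$ a complex over $\mathcal P(\bar N)$, such that $X(V)\simeq C$ over $\underline{\mathcal P}(\bar N)$. There is a complex $X'$ over $\mathcal P_{\mathfrak X}(\Gamma)$ such that $X'\simeq X$ over $\mathcal P_{\mathfrak Y}(\Gamma)$ and $X'(V)\simeq C$ over $\mathcal P(\bar N)$.*

**Proof:** Every $U\in\mathcal P(\bar N)$ is a summand of $(\mathrm{Ind}_{N_\Gamma(V)}^\Gamma U)(V)$. So, after adding complexes $M\xrightarrow{\rm id}M$ to $X$, we may assume that $C$ is a summand of $X(V)$ over $\underline{\mathcal P}(\bar N)$, with contractible complement. After adding such complexes to $C$, we have an isomorphism $\theta:X(V)\to C$ over $\underline{\mathcal P}(\bar N)$.

Modules with vertex $V$ are zero in $\mathcal P_{\mathfrak Y}(\Gamma)$, so we may assume that no $X^n$ has such a summand. Write $C^n=C_0^n\oplus C_1^n$, where $C_1^n$ is projective and $C_0^n$ has no nonzero projective summand. By 2.1.1, $\theta^n$ is represented by a module isomorphism $X^n(V)\cong C_0^n$, and $C_1^n\cong M^n(V)$ for a sum $M^n$ of modules with vertex $V$. Set $X'^n=X^n\oplus M^n$. Then $X'^n=X^n$ in $\mathcal P_{\mathfrak Y}(\Gamma)$, and $\theta^n$ lifts to an isomorphism $X'^n(V)\cong C^n$.

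By Lemma 2.3, the square
$$\begin{matrix}\mathrm{Hom}_{\mathfrak X}(M,M')&\longrightarrow&\mathrm{Hom}_{\bar N}(M(V),M'(V))\\ \downarrow&&\downarrow\\ \mathrm{Hom}_{\mathfrak Y}(M,M')&\longrightarrow&\underline{\mathrm{Hom}}_{\bar N}(M(V),M'(V))\end{matrix}\tag{2.6.1}$$
is cartesian. Hence the differentials of $X$ and $C$ come from unique maps $X'^n\to X'^{n+1}$, and consecutive ones compose to zero. ∎

**Lemma 2.7.** *Let $L\trianglelefteq\Gamma$, and let $W\in\mathcal P(\Gamma)$ be projective over $kL$. For any $p$-subgroup $\tilde R/L$ of $\Gamma/L$, the Brauer maps induce a natural isomorphism*
$$W^L(\tilde R/L)\cong\bigoplus_T W(T)^{C_L(T)},\tag{2.7.1}$$
*where $T$ runs over representatives of the $L$-classes of complements to $L$ in $\tilde R$.*

**Proof:** The vertices of the summands of $W$ meet $L$ trivially, so we may assume that $W=k\Omega$ with $L$ acting freely on $\Omega$. The left side has a basis indexed by the $\tilde R$-stable $L$-orbits. The stabilizers in $\tilde R$ of the points of such an orbit form one class of complements. For $T$ in that class, the points of the orbit fixed by $T$ form one orbit of $N_L(T)=C_L(T)$. ∎

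## 3. Gluing rigid families

**3.1.** A *compatible family* over $\mathfrak X$ consists of complexes $C_Q$ over $\mathcal P(\bar N_\Gamma(Q))$, for $Q\in\mathfrak X$, satisfying two conditions:

3.1.1. *${}^gC_Q\simeq C_{{}^gQ}$ for every $g\in\Gamma$.*

3.1.2. *$C_Q(R/Q)\simeq C_R$ over $N_\Gamma(Q)\cap N_\Gamma(R)$ whenever $Q\trianglelefteq R$.*

The equivalences are not part of the data. Given $L\trianglelefteq\Gamma$, we call the family *$L$-rigid* if moreover:

3.1.3. *$C_Q$ is acyclic if $Q\cap L\ne1$; otherwise $\mathrm{End}^\bullet_{kC_L(Q)}(C_Q)$ has cohomology only in degree $0$.*

**Lemma 3.2.** *Let $X$ be a minimal complex over $\mathcal P(\Gamma)$, respectively over $\underline{\mathcal P}(\Gamma)$, whose family of Brauer quotients is $L$-rigid. Then its terms are projective over $kL$. Moreover, $\mathrm{End}^\bullet_{kL}(X)$ is homotopy equivalent to an object in degree $0$ over $\mathcal P(\Gamma/L)$, respectively over $\underline{\mathcal P}(\Gamma/L)$.*

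**Proof:** By Lemma 2.5, $X(Q)=0$ whenever $Q\cap L\neq1$, which proves the first assertion. Taking $L$-fixed points preserves projectivity, so $\mathrm{End}^\bullet_{kL}(X)$ is a complex over the indicated category. By Lemma 2.7, its Brauer quotients are sums of complexes $\mathrm{End}^\bullet_{kC_L(T)}(X(T))$, with $T\cap L=1$, and with $T\neq1$ in the second case. Apply 3.1.3 and Lemma 2.4. ∎

**Lemma 3.3.** *For an $L$-rigid compatible family, any $Q\in\mathfrak X$ and any group $N$ with $QC_\Gamma(Q)\le N\le N_\Gamma(Q)$, we have*
$$H^1\big(\mathrm{Hom}^{\rm pr}_{N/Q}(C_Q,C_Q)\big)=0.\tag{3.3.1}$$

**Proof:** If $Q\cap L\ne1$, then $C_Q$ is contractible by 3.1.2 and Lemma 2.4. Otherwise, $N_L(Q)=C_L(Q)$ maps isomorphically onto a normal subgroup $\bar L$ of $N/Q$.

A $p$-subgroup $R/Q$ of $N/Q$ meets $\bar L$ trivially exactly when $R\cap L=1$. In that case its centralizer in $\bar L$ is the image of $C_L(R)$. By 3.1.2, the Brauer quotients of $C_Q$, viewed over $N/Q$, thus form an $\bar L$-rigid family.

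Take $C_Q$ minimal over $\mathcal P(N/Q)$ and apply Lemma 3.2. As the terms are projective over $k\bar L$, the complex in 3.3.1 is the image of $\mathrm{End}^\bullet_{k\bar L}(C_Q)$ under the additive functor $W\mapsto\mathrm{Tr}_1^{N/QC_L(Q)}(W)$. So it has cohomology only in degree $0$. ∎

**Proposition 3.4.** *Let $X$ and $Y$ be complexes over $\mathcal P_{\mathfrak X}(\Gamma)$ such that, for every $Q\in\mathfrak X$,*
$$X(Q)\simeq Y(Q)\quad\text{and}\quad H^1\big(\mathrm{Hom}^{\rm pr}_{\bar N_\Gamma(Q)}(Y(Q),Y(Q))\big)=0.\tag{3.4.1}$$
*Then $X\simeq Y$.*

**Proof:** We use induction on $|\mathfrak X|$, the empty case being trivial. Choose $V$ minimal in $\mathfrak X$ and a homotopy equivalence $\theta:Y(V)\to X(V)$, with homotopy inverse $\theta'$. Lemma 2.3 gives an exact sequence
$$0\to \mathrm{Hom}^{\rm pr}_{\bar N}(X(V),Y(V))\to\mathrm{Hom}^\bullet_{\mathfrak X}(X,Y)\to\mathrm{Hom}^\bullet_{\mathfrak Y}(X,Y)\to0,\tag{3.4.2}$$
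whose first term has $H^1=0$. By induction, there is therefore a chain map $f:X\to Y$ which becomes a homotopy equivalence over $\mathcal P_{\mathfrak Y}(\Gamma)$. In particular, $f(V)$ is a homotopy equivalence over $\underline{\mathcal P}(\bar N)$.

Let $\Lambda$ and $\underline\Lambda$ be the endomorphism algebras of $Y(V)$ in the homotopy categories of $\mathcal P(\bar N)$ and $\underline{\mathcal P}(\bar N)$. By 3.4.1, the sequence
$$H^0\big(\mathrm{Hom}^{\rm pr}_{\bar N}(Y(V),Y(V))\big)\to\Lambda\to\underline\Lambda\to0\tag{3.4.3}$$
is exact. The image of $f(V)\theta$ in $\underline\Lambda$ is a unit, and units lift along surjections of finite-dimensional algebras. Hence there is a $0$-cocycle $j$ of $\mathrm{Hom}^{\rm pr}_{\bar N}(Y(V),Y(V))$ such that $f(V)\theta+j$ is a unit of $\Lambda$.

Add $j\theta'$ to $f$ by means of 3.4.2. This leaves $f(Q)$ unchanged for $Q\in\mathfrak Y$ and makes $f(V)$ a homotopy equivalence. Lemma 2.4 concludes the proof. ∎

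**Theorem 3.5.** *For any $L$-rigid compatible family over $\mathfrak X$, there is a complex $X$ over $\mathcal P_{\mathfrak X}(\Gamma)$, unique up to homotopy equivalence, with $X(Q)\simeq C_Q$ for all $Q\in\mathfrak X$.*

**Proof:** Uniqueness follows from Lemma 3.3 and Proposition 3.4. For existence, choose $V$ minimal in $\mathfrak X$. By induction, there is a solution $X$ over $\mathcal P_{\mathfrak Y}(\Gamma)$.

We compare $X(V)$ and $C_V$ over $\underline{\mathcal P}(\bar N)$. Let $R/V$ be a nontrivial $p$-subgroup of $\bar N$. Its normalizer is $N/V$, where $N=N_\Gamma(V)\cap N_\Gamma(R)$. Over $N/R$ we have
$$X(V)(R/V)\cong X(R)\simeq C_R\simeq C_V(R/V).\tag{3.5.1}$$
Since $N$ contains $RC_\Gamma(R)$, Lemma 3.3 provides the vanishing required in 3.4.1. Proposition 3.4, applied to the group $\bar N$, gives $X(V)\simeq C_V$ over $\underline{\mathcal P}(\bar N)$.

Lemma 2.6 now yields a complex over $\mathcal P_{\mathfrak X}(\Gamma)$ with the prescribed Brauer quotients on $\mathfrak Y$ and at $V$. Condition 3.1.1 takes care of the conjugates of $V$. ∎

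**Theorem 3.6.** *For any $L$-rigid compatible family over the nontrivial $p$-subgroups of $\Gamma$, there is a complex $X$ of $p$-permutation $\mathcal O\Gamma$-modules with $X(Q)\simeq C_Q$ for all $Q\ne1$. It can be chosen with minimal image over $\underline{\mathcal P}(\Gamma)$.*

**Proof:** Let $(\bar X,\bar d)$ be the minimal complex over $\underline{\mathcal P}(\Gamma)$ given by Theorem 3.5. Let $M=\bigoplus_iM^i$ be a graded $p$-permutation $\mathcal O\Gamma$-module lifting its terms. By Lemma 3.2, $M$ is projective over $\mathcal OL$.

We first compute the groups in which the obstructions will lie. A projective resolution of an $\mathcal O\Gamma$-lattice $W$ which is projective over $\mathcal OL$ splits over $L$, so its $L$-fixed points resolve $W^L$. Also $W^L=\mathrm{Tr}_1^L(W)$, and likewise for the syzygies of $W$. For $n\geq0$, this gives natural isomorphisms of Tate cohomology groups
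$$E_n:=\hat H^{-n}\big(\Gamma,\mathrm{End}_{\mathcal O}(M)\big)\cong\hat H^{-n}\big(\Gamma/L,\mathrm{End}_{\mathcal OL}(M)\big).\tag{3.6.1}$$
These modules have finite length and inherit a grading from $M$.

On $p$-permutation $\mathcal O[\Gamma/L]$-modules, the functor $\mathfrak m^j\hat H^{-n}/\mathfrak m^{j+1}\hat H^{-n}$ is killed by $\mathfrak m$ and vanishes on projective modules. So it factors through $\underline{\mathcal P}(\Gamma/L)$, and Lemma 3.2 gives:

3.6.2. *With the differential induced by $\bar d$, each $\mathfrak m^jE_n/\mathfrak m^{j+1}E_n$ has cohomology only in degree $0$.*

Next we lift $\bar d$ to the stable category over $\mathcal O$. Brackets will denote graded commutators. The graded algebra $E_0$ is the stable endomorphism algebra of $M$, and $E_0/\mathfrak mE_0$ is that of $k\otimes M$.

Suppose that $d\in E_0$ has degree $1$, lifts $\bar d$, and satisfies $d^2\in\mathfrak m^jE_0$ with $j\ge1$. As $[d,d^2]=0$, statement 3.6.2 gives $h\in\mathfrak m^jE_0$ of degree $1$ with $d^2\equiv[d,h]$ modulo $\mathfrak m^{j+1}E_0$. Then $(d-h)^2\in\mathfrak m^{j+1}E_0$. After finitely many steps we have $d^2=0$. Each $E_n$ is now a complex, and 3.6.2 implies
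$$H^r(E_n)=0\quad\text{for }r\neq0,\ n\ge0.\tag{3.6.3}$$

It remains to turn $(M,d)$ into a genuine complex. For each $i$ choose an exact sequence
$$\cdots\to T^{i,-2}\to T^{i,-1}\to T^{i,0}=M^i\to0\tag{3.6.4}$$
with $T^{i,j}$ projective for $j<0$, taking it to be zero if $M^i=0$. Let $T=\bigoplus T^{i,j}$, with total degree $i+j$, and let $\partial_0$ be the differential of 3.6.4. Denote by $\mathcal H^{r,s}$ the $\mathcal O\Gamma$-endomorphisms of $T$ of bidegree $(r,s)$.

The complex $T^{i,\bullet}/M^i$ is right bounded with projective terms, and $T^{i+r,\bullet}$ is acyclic. Hence, for $n\geq 0$, restriction to $M$ identifies the cohomology of $[\partial_0,-]$ in bidegree $(r,-n)$ with
$$\bigoplus_i\underline{\mathrm{Hom}}_{\mathcal O\Gamma}(M^i,\Omega^nM^{i+r})=E_n^r.\tag{3.6.5}$$
Choose a cocycle $\partial_1\in\mathcal H^{1,0}$ representing $d$. Under 3.6.5, $[\partial_1,-]$ induces $(-1)^n$ times the differential of $E_n$. Since $d^2=0$, there is $\partial_2\in\mathcal H^{2,-1}$ with $\partial_1^2+[\partial_0,\partial_2]=0$.

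Suppose that $r\ge2$ and that $\partial=\partial_0+\dots+\partial_r$, with $\partial_s\in\mathcal H^{s,1-s}$, is such that the components $\omega_s\in\mathcal H^{s,2-s}$ of $\partial^2$ vanish for $s\le r$. From $[\partial,\partial^2]=0$ we get
$$[\partial_0,\omega_{r+1}]=0\quad\text{and}\quad[\partial_1,\omega_{r+1}]+[\partial_0,\omega_{r+2}]=0.\tag{3.6.6}$$
So $\omega_{r+1}$ defines a class in $H^{r+1}(E_{r-1})$, which is zero by 3.6.3. This means that
$$\omega_{r+1}=[\partial_1,h]+[\partial_0,h'],\qquad[\partial_0,h]=0,\tag{3.6.7}$$
for some $h\in\mathcal H^{r,1-r}$ and $h'\in\mathcal H^{r+1,-r}$. Since $2r\ge r+2$, the square of $\partial-h-h'$ has no component of first degree at most $r+1$. The components $\partial_0$ and $\partial_1$ are unchanged. Only finitely many $M^i$ are nonzero, so we eventually reach $\partial^2=0$.

The term of degree $n$ of $(T,\partial)$ is the sum of $M^n$ and a finitely generated projective module. The component $M^n\to M^{n+1}$ of $\partial$ represents $d$. Discarding the terms below the lowest degree of $M$, we obtain a bounded complex $X$ whose image over $\underline{\mathcal P}(\Gamma)$ is $\bar X$. ∎

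## 4. Stable equivalences between blocks

**4.1.** Let $b$ and $c$ be blocks of $\mathcal OG$ and $\mathcal OH$ with a common defect group $P\ne1$. Assume that the maximal Brauer pairs $(P,e_P)$ and $(P,f_P)$ determine the same fusion system $\mathcal F$. Denote their subpairs by $(Q,e_Q)$ and $(Q,f_Q)$.

We regard bimodules as modules for $\Gamma=G\times H$, and write $f^\circ$ for the image of $f$ under the antipode. For $Q\leq P$, set $\Delta Q=\{(u,u):u\in Q\}$ and
$$\delta_Q=(\Delta Q,\,e_Q\otimes f_Q^\circ),\qquad Z_Q=C_G(Q)\times C_H(Q).$$
A Brauer pair of $\Gamma$ is *diagonal* if it is conjugate to some $\delta_Q$. Subpairs of diagonal pairs are diagonal. A complex $X$ of $p$-permutation modules is *splendid* if $X(\delta)=0$ for every nondiagonal $\delta$. This is the condition in [18, 2.3.2]; for principal blocks it is Rickard's [15]. It forces the terms to be projective on both sides.

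4.1.1. *If $Q\le P$, $\psi:Q\to H$ is a homomorphism and the pair $(\{(u,\psi(u))\},\,e_Q\otimes f^\circ)$ is diagonal, then this pair is conjugate to $\delta_Q$ under $1\times H$.*

Indeed, let $(x,y)$ take the pair to $\delta_R$. Then $x$ induces an $\mathcal F$-isomorphism $Q\to R$, so some $(x,y')$ takes $\delta_Q$ to $\delta_R$, and $(1,y'^{-1}y)$ is the required element. The symmetric statement shows that $(\Delta Q,e\otimes f_Q^\circ)$ is diagonal only if $e=e_Q$.

The following criterion is due to Rouquier [17, Theorem 5.6], [18, 2.3.2]. We include a proof in the generality needed here.

**Lemma 4.2.** *A splendid complex $X$, over $\mathcal O$ or over $k$, induces a stable equivalence between $b$ and $c$ if and only if $X(\delta_Q)$ is a Rickard complex between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$ for all $1\ne Q\le P$.*

**Proof:** We write the proof over $\mathcal O$. Consider the structural map
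$$\eta:\mathcal OGb\to\mathrm{End}^\bullet_{\mathcal OH}(X)\cong X\otimes_{\mathcal OH}X^*\tag{4.2.1}$$
and a nontrivial $p$-subgroup $R$ of $G\times G$. Apply Lemma 2.7 to the group $G\times G\times H$ and its normal subgroup $H$. The Brauer quotient at $R$ of the target of $\eta$ is
$$\bigoplus_\psi\mathrm{Hom}^\bullet_{kC_H(\psi(R))}\big(X(T_2),X(T_1)\big),\tag{4.2.2}$$
where $\psi$ runs over the $H$-classes of homomorphisms $R\to H$, and $T_i$ is the image of $R$ under $(\mathrm{pr}_i,\psi)$. A nonzero summand forces $\psi$, $\mathrm{pr}_1$ and $\mathrm{pr}_2$ to have the same kernel on $R$. So both sides of $\eta(R)$ vanish unless $R=\{(\varphi(u),u)\}$ for an isomorphism $\varphi:Q\to Q'$.

Cut $\eta(R)$ by blocks of $C_G(Q')$ and $C_G(Q)$. After conjugation, we may assume that $Q,Q'\le P$ and that these blocks are $e_{Q'}$ and $e_Q$. By 4.1.1, applied to $T_2$ and $T_1$, only the inclusion $\psi:Q\to H$ and the block $f_Q$ can contribute to 4.2.2, and only if $\varphi$ belongs to $\mathcal F$. If $\varphi$ does not belong to $\mathcal F$, the source vanishes too. If it does, a further conjugation gives $\varphi=\mathrm{id}_Q$, and we obtain the structural map
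$$kC_G(Q)e_Q\to\mathrm{End}^\bullet_{kC_H(Q)}\big(X(\delta_Q)\big).\tag{4.2.3}$$
These identifications respect the actions of the centralizers. Taking Brauer quotients in 1.1.1 therefore proves the necessity of the condition.

Conversely, if the $X(\delta_Q)$ are Rickard complexes, $\eta(R)$ is a quasi-isomorphism for every $R\ne1$. By Lemma 2.4, a minimal complex homotopy equivalent to the cone of $\eta$ has projective terms. The source and target of $\eta$ are self-dual, so $\eta^*\eta$ is an element of the local ring $Z(\mathcal OGb)$. It acts invertibly on the nonzero module $(\mathcal OGb)(\Delta P)$, hence is a unit. Thus $\eta$ is split injective, which gives the first half of 1.1.1. The second half is symmetric. ∎

**4.3.** A *local system of Rickard complexes* assigns to each Brauer pair $\delta=(T,\epsilon)$ of $\Gamma$, with $T\neq1$, a complex $C_\delta$ over $\mathcal P(N_\Gamma(\delta)/T)$ on which $\epsilon$ acts as the identity, subject to the following conditions:

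4.3.1. *${}^gC_\delta\simeq C_{{}^g\delta}$ for every $g\in\Gamma$.*

4.3.2. *$C_\delta(\delta')\simeq C_{\delta'}$ over $N_\Gamma(\delta)\cap N_\Gamma(\delta')$ whenever $\delta\trianglelefteq\delta'$.*

4.3.3. *$C_\delta=0$ if $\delta$ is not diagonal, and $C_{\delta_Q}$ restricts to a Rickard complex between $kC_G(Q)e_Q$ and $kC_H(Q)f_Q$.*

By Lemma 4.2, the Brauer quotients of a splendid complex inducing a stable equivalence form such a system. These necessary conditions are sufficient.

**Theorem 4.4.** *For any local system of Rickard complexes, there is a splendid complex $X$ of $(\mathcal OGb,\mathcal OHc)$-bimodules with $X(\delta)\simeq C_\delta$ for all $\delta$. It induces a stable equivalence, and its image over $\underline{\mathcal P}(G\times H)$ is unique up to homotopy equivalence.*

**Proof:** For a nontrivial $p$-subgroup $T$ of $\Gamma$, set
$$C_T=\bigoplus_\delta\mathrm{Ind}_{N_\Gamma(\delta)}^{N_\Gamma(T)}C_\delta,\tag{4.4.1}$$
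where $\delta$ runs over representatives of the $N_\Gamma(T)$-orbits of pairs $(T,\epsilon)$. For any group between $C_\Gamma(T)$ and $N_\Gamma(T)$, a complex $Y$ is recovered by induction from its components $\epsilon Y$. So homotopy equivalence can be tested on these components, over their stabilizers. Thus 4.3.1 gives 3.1.1.

Let $T\trianglelefteq T'$ and $\delta'=(T',\epsilon')$, and let $\delta$ be the unique subpair of $\delta'$ with group $T$. Then $\epsilon'C_T(T'/T)\simeq C_\delta(\delta')$. The stabilizer of $\epsilon'$ in $N_\Gamma(T)\cap N_\Gamma(T')$ is $N_\Gamma(\delta)\cap N_\Gamma(\delta')$. So 4.3.2 gives 3.1.2.

The family is rigid for $L=1\times H$. Indeed, if $C_T\ne0$ we may assume that $T=\Delta Q$, so that $T\cap L=1$ and $C_L(T)=C_H(Q)$. By the remark following 4.1.1, the nonzero components $\epsilon C_T$ belong to distinct blocks of $C_H(Q)$. Each is a conjugate of a Rickard complex, so its endomorphism complex over $C_H(Q)$ has cohomology only in degree $0$.

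Let $X$ be given by Theorem 3.6. By Lemma 2.5, every pair $\delta$ with nontrivial group and $X(\delta)\ne0$ is contained in a diagonal pair, hence is diagonal. Replacing $X$ by $bXc$ makes it splendid without changing these quotients. Lemma 4.2 and Theorem 3.5 give the remaining assertions. ∎

## 5. Blocks with abelian defect groups

**5.1.** We return to the situation of 1.2, with $D\ne1$, and let $c$ be the block of $\mathcal OH$ lifting $e$. The group $H/C_G(D)$ has order prime to $p$ and controls fusion. So 4.1 applies, with $P=D$ and $f_Q=e$ for all $Q$. It also applies to the blocks $e_Q$ of $C_G(Q)$ and $e$ of $C_H(Q)$.

For $y\in H$, the element $(y,y)$ takes $\delta_R$ to $\delta_{{}^yR}$. Writing $(x,y)=(xy^{-1},1)(y,y)$, we get:

5.1.1. *If ${}^{(x,y)}\delta_R$ contains $\delta_Q$, then $Q\le{}^yR$ and $xy^{-1}\in C_G(Q)$. In particular, $N_\Gamma(\delta_Q)=Z_Q\cdot\Delta N_H(Q)$, and $Z_Q$ has index prime to $p$ in this group.*

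**5.2.** We need Clifford theory for complexes, as used by Marcus [12]. Let $Z\trianglelefteq N$ have index prime to $p$. Let $C$ be a complex over $\mathcal P(Z)$ which, in the homotopy category, is $N$-stable and has a local endomorphism algebra. An *extension* of $C$ is a complex over $\mathcal P(N)$ whose restriction is homotopy equivalent to $C$. Up to homotopy, any extension is a summand of $\mathrm{Ind}_Z^NC$.

In the homotopy category, $\mathrm{End}(\mathrm{Ind}_Z^NC)$ is a crossed product of $N/Z$ over $\mathrm{End}(C)$. Dividing by the ideal generated by the radical of $\mathrm{End}(C)$ gives a twisted group algebra $\mathcal K(C)$ of $N/Z$ over $k$, which is semisimple. Its simple modules correspond to the indecomposable summands of $\mathrm{Ind}_Z^NC$. A module of dimension $m$ corresponds to a summand restricting to $C^{\oplus m}$. Therefore:

5.2.1. *The homotopy classes of extensions of $C$ correspond bijectively to the one-dimensional $\mathcal K(C)$-modules. If there are any, tensoring with $\mathrm{Hom}(N/Z,k^*)$ permutes them simply transitively.*

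This applies to stable classes of Rickard complexes, whose endomorphism algebras are centres of blocks.

**Theorem 5.3.** *For each subgroup $Q$ of $D$ of order $p$, let $C_Q$ be a splendid Rickard complex between $kC_G(Q)e_Q$ and $kC_H(Q)e$ on which $\Delta Q$ acts trivially. Assume that, for all $h\in H$ and all $Q,Q'$ of order $p$,*
$${}^{(h,h)}C_Q\simeq C_{{}^hQ}\quad\text{and}\quad C_Q(\delta_{QQ'})\simeq C_{Q'}(\delta_{QQ'})\ \text{ over }Z_{QQ'}.\tag{5.3.1}$$
*Then there are characters $\lambda_Q:C_H(Q)/C_G(D)\to k^*$ and a splendid complex $X$, inducing a stable equivalence between $\mathcal OGb$ and $\mathcal OHc$, such that $X(\delta_Q)\simeq C_Q\otimes\lambda_Q$ over $Z_Q$ for all $Q$ of order $p$.*

**Proof:** For $1\neq R\le D$, choose $Q\le R$ of order $p$ and let $C_R$ be $C_Q(\delta_R)$, viewed over $Z_R$. It is a Rickard complex by Lemma 4.2. By 5.3.1 and transitivity of the Brauer construction, its homotopy class does not depend on $Q$. These classes are permuted by $H$, and $C_R(\delta_{R'})\simeq C_{R'}$ over $Z_{R'}$ for $R\le R'$. Also $C_R(\delta')=0$ for every nondiagonal pair $\delta'$ in which $\delta_R$ is normal: the group of $\delta'$ lies in $Z_R$ by 5.1.1, and $C_Q$ is splendid.

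We begin by identifying $C_D$. The block $A=kC_G(D)e$ has central defect group, hence a unique simple module. So $A$ is the unique indecomposable projective $k[Z_D/\Delta D]$-module belonging to $e\otimes e^\circ$. The terms of $C_D$ have zero Brauer quotients at all groups strictly containing $\Delta D$, so they are sums of copies of $A$.

Take $C_D$ minimal. Its differentials are then matrices over the radical of $Z(A)$. If its extreme degrees were distinct, the identity from a copy of $A$ in the first term to one in the last would be a chain map of nonzero degree which is not null-homotopic. This is impossible for a Rickard complex. As $C_D$ is indecomposable, $C_D\simeq A[n]$ for some $n$. Let $U$ denote $A[n]$ as a complex for $Z_D\cdot\Delta H$, with $\Delta H$ acting by conjugation.

Now $C_R(\delta_D)$ is an extension of $C_D$ to $Z_D\cdot\Delta C_H(R)$. By 5.2.1, there is a unique character $\lambda_R$ of $C_H(R)/C_G(D)$ such that
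$$C_R(\delta_D)\otimes\lambda_R\simeq U\quad\text{over }Z_D\cdot\Delta C_H(R).\tag{5.3.2}$$
By uniqueness, the $\lambda_R$ are compatible with restriction and with conjugation by $H$. We view $\lambda_R$ as a character of $Z_R$ through the second projection. Since it is trivial on $C_G(D)$, it defines an automorphism of $kC_H(R)e$. Hence the complexes $C_R\otimes\lambda_R$ retain all the properties above. Replacing $C_R$ by $C_R\otimes\lambda_R$, we may assume that every $\lambda_R$ is trivial. We claim:

5.3.3. *For $C_H(R)\le K\le N_H(R)$, the complex $C_R$ has, up to homotopy, exactly one extension to $Z_R\cdot\Delta K$ whose Brauer quotient at $\delta_D$ is homotopy equivalent to $U$ over $Z_D\cdot\Delta K$.*

Indeed, embed a set of representatives of $K/C_H(R)$ diagonally. Its elements normalize $\delta_D$. They represent both the cosets of $Z_R$ in $Z_R\cdot\Delta K$ and those of $Z_D\cdot\Delta C_H(R)$ in $Z_D\cdot\Delta K$. So the functor $M\mapsto M(\delta_D)$ takes the complex induced from $C_R$ to the one induced from $C_R(\delta_D)$, and respects the gradings of their endomorphism algebras.

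The resulting graded homomorphism $\mathcal K(C_R)\to\mathcal K(C_R(\delta_D))$ is an isomorphism, because each homogeneous component is spanned by a unit. By 5.2.1, the functor induces a bijection between the extensions of $C_R$ and those of $C_R(\delta_D)$. By 5.3.2, $U$ is one of the latter, which proves the claim.

Let $\tilde C_R$ be the extension given by 5.3.3 for $K=N_H(R)$. We choose it as a summand of the induced complex, so that $\Delta R$ acts trivially and its restriction to $Z_R$ is a Rickard complex. Uniqueness in 5.3.3 has two consequences. First, ${}^{(h,h)}\tilde C_R\simeq\tilde C_{{}^hR}$ for $h\in H$. Second, for $1\neq R\le R'$, taking $K=N_H(R)\cap N_H(R')$ gives
$$\tilde C_R(\delta_{R'})\simeq\tilde C_{R'}\quad\text{over }Z_{R'}\cdot\Delta K=N_\Gamma(\delta_R)\cap N_\Gamma(\delta_{R'}).\tag{5.3.4}$$

Assign ${}^g\tilde C_R$ to the pair ${}^g\delta_R$, and zero to the nondiagonal pairs. By 5.1.1, this is well defined up to homotopy and satisfies 4.3.1. Again by 5.1.1, a diagonal pair containing $\delta_R$ is $Z_R$-conjugate to some $\delta_{R'}$ with $R\le R'$. So 5.3.4 gives 4.3.2 for diagonal $\delta'$, and the nondiagonal case was checked at the beginning of the proof. We have a local system of Rickard complexes, and Theorem 4.4 applies. ∎

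**5.4.** The characters $\lambda_Q$ cannot be omitted. Let $p$ be odd, $D=(\mathbb Z/p)^3$ and $G=H=D\rtimes E$, where $E$ is the four-group of diagonal sign matrices of determinant $1$. For $Q$ of order $p$, the group $C_E(Q)$ has order $2$ if $Q$ is a coordinate axis, and is trivial otherwise. Let $\mu_Q$ be its faithful linear character.

The bimodules $kC_G(Q)\otimes\mu_Q$ satisfy 5.3.1. If they were the Brauer quotients of a complex $X$, then 5.2.1 would give $X(\delta_D)\simeq kD\otimes\mu$ for a character $\mu$ of $E$ which is nontrivial on all three involutions. No such character exists.

**Corollary 5.5.** *Let $p=3$, let $G$ be the O'Nan simple group and $D\cong(\mathbb Z/3)^4$ a Sylow $3$-subgroup. There is a splendid complex inducing a stable equivalence between the principal block of $\mathcal OG$ and $\mathcal ON_G(D)$.*

**Proof:** For $Q\leq D$ of order $3$, we have $C_G(Q)=V\times\mathfrak A$, with $V\cong(\mathbb Z/3)^2$ and $\mathfrak A\cong PSL_2(9)$ [8]. Thus $C_G(D)=D$, $H=N_G(D)$ and $C_H(Q)=V\times B$, where $B=N_{\mathfrak A}(D\cap\mathfrak A)\cong3^2{:}4$.

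Let $A_0$ be the principal block of $k\mathfrak A$, and let $M$ be $A_0$ viewed as an $(A_0,kB)$-bimodule. Since distinct Sylow $3$-subgroups of $\mathfrak A$ meet trivially, $M$ induces a stable equivalence. Derived equivalences between these blocks are due to Okuyama and Chuang [7]. We need one which is invariant under automorphisms, so we give the construction.

The simple $A_0$-modules $S$ have dimensions $1,4,3,3$. Set $n_S=0,1,2,2$ respectively, and $W_S=\Omega^{n_S}(\mathrm{Res}_BS)$. Label the simple $kB$-modules by weights $i\in\mathbb Z/4$, with projective covers $U_i$, in such a way that $k[D\cap\mathfrak A]=k[x,y]/(x^3,y^3)$ with $x$ and $y$ of weights $1$ and $-1$.

The nontrivial $S$ are the tensor product of the natural $SL_2(9)$-module with its Frobenius twist, and the symmetric squares of these two modules. They restrict to $U_2/(x^2,y^2)U_2$, $U_{-1}/yU_{-1}$ and $U_1/xU_1$. Hence the modules $W_S$ are
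$$k,\qquad(x^2,y^2)U_2,\qquad y^2U_2,\qquad x^2U_2.\tag{5.5.1}$$

Each of the last three has simple socle of weight $2$, and this weight occurs in it only once. So a nonzero map between two of them is injective, their endomorphisms are scalars, and none contains $k$. It follows that $\mathrm{Hom}(W_S,W_{S'})=0$ if $S\not\cong S'$ and $n_S\le n_{S'}$.

For $0<r\le n_{S'}-n_S$, the group $\mathrm{Ext}^r(W_S,W_{S'})$ is either $\underline{\mathrm{Hom}}(S,S')$ or, by Tate duality, the dual of $\underline{\mathrm{Hom}}(S',S)$. Both vanish. Thus, in $D^b(kB)$, the objects $W_S[n_S]$ have no nonzero morphisms of degree $\le0$ other than scalar endomorphisms.

They also generate $D^b(kB)$ as a triangulated category. Indeed, the quotients of the second module in 5.5.1 by the third and the fourth have weights $\{0,-1\}$ and $\{0,1\}$, while the third has weights $\{0,1,2\}$.

By Rickard's theorem [16, Theorem 5.1 and the proof of Theorem 6.1], which uses [11, Theorem 2.1], these two properties imply that the stable equivalence lifts to a two-sided tilting complex $Y$ with $Y^*\otimes_{A_0}S\cong W_S[n_S]$. Truncating a projective resolution and pushing out along injective hulls, we may assume that $Y^0$ is the sum of $M$ and a projective bimodule, and that all other terms are projective.

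Let $Y'$ be any complex with these properties. Then $Y'\otimes_{kB}Y^*$ fixes every simple module, so its cohomology is a Morita bimodule in degree $0$. Its terms in nonzero degrees are projective and injective, so it is homotopy equivalent to that bimodule. The latter is stably isomorphic to $M\otimes_{kB}M^*$, hence isomorphic to $A_0$. The same splitting argument gives $Y^*\otimes_{A_0}Y\simeq kB$. Therefore $Y$ is a splendid Rickard complex, and $Y'\simeq Y$.

Set $C_Q=kV\otimes_kY$. The integers $n_S$ depend only on $\dim S$, so the uniqueness of $Y$ gives the first condition in 5.3.1. If $Q'\le V$, then $C_G(Q')=C_G(Q)$ and the second condition is clear. Otherwise $Q'$ projects nontrivially to $\mathfrak A$, so $C_G(QQ')=D$. In that case the projective summands of the terms of $Y$ contribute nothing to the Brauer quotient, and
$$C_Q(\delta_{QQ'})\cong(kV\otimes_kM)(\Delta(QQ'))\cong kD.\tag{5.5.2}$$
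The same holds for $C_{Q'}$, and Theorem 5.3 applies. ∎
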